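\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\theoremstyle{remark}
\newtheorem{Rmk}[Thm]{Remark}
\newtheorem{Ex}[Thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Sob}{\textup{(Sob)}$_p$}
\newcommand{\Inf}{\textup{(Inf)}$_p$}
\newcommand{\GN}{\textup{(GN)}$_{p,\theta}$}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\Cp}{Cap}

\title{Sobolev embeddings of Dirichlet spaces and\\ $L^p$-Kato class measures at the endpoint}
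\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mori proved that, for a measure $\mu$ of Dynkin class, an embedding of a Dirichlet space into $L^{2p}(E;\mu)$ makes the resolvent kernel uniformly $s$-th integrable for $s<p$. We settle the endpoint $s=p$ for every Radon measure $\mu$. The Gagliardo--Nirenberg inequality with exponents $p>1$ and $\theta$ holds if and only if the norm of $r_\alpha(x,\cdot)$ in the Lorentz space $L^{p,1/\theta}(E;\mu)$ is $O(\alpha^{-\theta})$ uniformly in $x$, and the index $1/\theta$ is the smallest possible. Hence the inequality characterizes the $L^p$-Kato class of order $\theta$ in all Dirichlet spaces exactly when $p\theta\geq1$. For $p\theta<1$ the characterization fails for the Ornstein--Uhlenbeck process, but holds under the usual heat kernel upper bounds. We also determine all Young functions $\Phi$ for which boundedness of $\int\Phi(u^2)\,d\mu$ on the unit ball of a Dirichlet space is always equivalent to a weak $L^1$ bound on $\Phi(r_\alpha(x,\cdot))$. This gives the exact exponent in the Trudinger--Moser inequality.
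\end{abstract}

\section{Introduction}

The subject of this paper is the exact amount of integrability that a Sobolev inequality imposes on the resolvent kernel.

Brownian motion on $\R^d$, $d\geq3$, suggests what to expect. For $p=d/(d-2)$ the space $H^1(\R^d)$ embeds into $L^{2p}(\R^d)$, while the resolvent kernel $r_\alpha(x,\cdot)$ lies only in weak $L^p$. For $1\le p<d/(d-2)$ the embedding improves to a Gagliardo--Nirenberg inequality, in which the $L^2$ norm appears to the power $\theta=(d-p(d-2))/2p$. Scaling then gives
\[
\|r_\alpha(x,\cdot)\|_{L^p(\R^d)}=c\,\alpha^{-\theta},
\]
a strong type bound with the same $p$ and the same $\theta$.

Now let $(\cE,\cF)$ be a regular Dirichlet form on $L^2(E;m)$ whose Hunt process $X$ has a resolvent kernel $r_\alpha(x,y)$. Write $\cE_\alpha(u)=\cE(u,u)+\alpha\|u\|^2_{L^2(m)}$. For a Radon measure $\mu$, $p\in[1,\infty)$ and $\theta\in(0,1]$, we consider the following inequalities for $u\in\cF$.
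{\setlength{\leftmargini}{20mm}
\begin{itemize}
\item[\Sob] $\|u\|^2_{L^{2p}(\mu)}\le C\,\cE_1(u)$.
\item[\Inf] $\|u\|^2_{L^{2p}(\mu)}\le \eps\,\cE_1(u)+K(\eps)\|u\|^2_{L^2(m)}$ for every $\eps>0$.
\item[\GN] $\|u\|^2_{L^{2p}(\mu)}\le C\,\cE_1(u)^{1-\theta}\|u\|^{2\theta}_{L^2(m)}$.
\end{itemize}}
\noindent
Put $\gamma_p(\alpha)=\sup_x\|r_\alpha(x,\cdot)\|_{L^p(\mu)}$. Mori \cite{Mori} introduced the $L^p$-Dynkin class $\cD^p(X)$, the $L^p$-Kato class $\cK^p(X)$ and its subclass $\cK^{p,\theta}(X)$. They consist of the measures for which $\gamma_p(\alpha)$ is, respectively, finite, $o(1)$ and $O(\alpha^{-\theta})$ as $\alpha\to\infty$. He showed that these conditions imply the three inequalities above \cite[Theorem 4.1]{Mori}. His converse \cite[Theorem 4.7]{Mori} assumes $\mu\in\cD^1(X)$ and loses in the exponents: the three inequalities give
\[
\mu\in\cD^s(X),\quad \mu\in\cK^s(X),\quad \mu\in\cK^{s,\theta\tau}(X)\qquad\text{for }1<s<p,\quad \tau=\frac{1-1/s}{1-1/p}<1 .
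\]
In \cite[Remark 4.8]{Mori} he points to evidence that the last two conclusions persist at the endpoints of this range.

We prove the following, with no assumption on the Radon measure $\mu$.
\begin{itemize}
\item For $p>1$, each of the three inequalities is equivalent to the weak $L^p$ version of the corresponding class (Theorem \ref{Thm_weak}).
\item \GN{} implies $\sup_x\|r_\alpha(x,\cdot)\|_{L^{p,1/\theta}(\mu)}=O(\alpha^{-\theta})$, and the Lorentz index $1/\theta$ cannot be lowered. Consequently (Corollary \ref{Cor_endpoint}),
\begin{equation}\label{eq_dichotomy}
\text{\GN}\iff\mu\in\cK^{p,\theta}(X)
\end{equation}
holds in every Dirichlet space if and only if $p\theta\ge1$. This comes from an estimate which is optimal, up to an absolute constant, for every rate of decay of the Sobolev constant (Theorem \ref{Thm_endpoint}).
\item Under (sub-)Gaussian or jump type upper bounds on the heat kernel, \eqref{eq_dichotomy} holds for all $p\geq1$ and $\theta\in(0,1]$. Under a much weaker integrability assumption it holds up to a power of $\log\alpha$, whose exact value we find (Theorem \ref{Thm_finite}).
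\item The first statement extends from $t^p$ to a Young function $\Phi(t)$, with no constant lost inside $\Phi$, if and only if two explicit integrals of $\Phi$ are bounded (Theorem \ref{Thm_Young} and Proposition \ref{Prop_sharp}).
\end{itemize}
The other endpoint, $s=1$, fails (Example \ref{Ex_one}).

\medskip

For $\mu=m$ and $p>1$, the inequality \GN{} amounts to an on-diagonal heat kernel bound \cite{CKS,BCLS}, from which \eqref{eq_dichotomy} follows. For Brownian motion and general $\mu$ it is described by the growth of $\mu$ on balls; see \cite{MazyaBook,MV}. Kuwae and Mori \cite{KM1} described $\cK^p(X)$ under two-sided heat kernel estimates and gave sufficient conditions for $\cK^{p,\theta}(X)$. In \cite{KM2} they obtained compact embeddings from $L^p$-Green-tightness. For $p=1$, the implication from $\cD^1(X)$ to the embedding is due to Stollmann and Voigt \cite{SV}. Still for $p=1$, Aizenman and Simon \cite{AS} deduced the Kato property on $\R^d$ from a growth bound on $K(\eps)$, and Maz'ya and Verbitsky \cite{MV} refined this to an integral test. Theorem \ref{Thm_finite} extends their test for $d\ge3$ to all $p$ and to a large class of Dirichlet spaces.

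Weak type conditions also have a history. Carron \cite{Carron} characterized the Sobolev inequality on a manifold by the volume of the level sets of the Green function. Fukushima and Uemura \cite{FU} extended Maz'ya's capacitary criterion for \Sob{} to Dirichlet spaces, and Quinn and Verbitsky \cite{QV} related such criteria to weak type bounds for lower semicontinuous kernels. Thus the qualitative content of Theorem \ref{Thm_weak} is close to known results; what is new here is mainly the other three statements. Embeddings of Dirichlet spaces into Orlicz spaces are studied in \cite{BA}, where the use of norms allows a constant inside $\Phi$. Inequalities of Moser's type \cite{Moser} with exact exponent have been derived from capacities for local energies \cite{Mazya05}, and from integral representations on measure spaces \cite{FM}. We use two classical devices: truncation at consecutive levels, as in \cite{MazyaBook,BCLS}, and testing a Sobolev inequality on a truncated Green function, as in \cite{GW,Carron}.

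\medskip

Section \ref{Sec_prelim} contains the framework, the Lorentz versions of Mori's classes and the spaces used for counterexamples. In Section \ref{Sec_Young} we treat general Young functions. The relations between Sobolev inequalities and Kato classes are proved in Section \ref{Sec_main}. Section \ref{Sec_TM} applies Section \ref{Sec_Young} to the Trudinger--Moser inequality. We have not tried to optimize absolute constants.

\section{Kato classes of Lorentz type}\label{Sec_prelim}

We fix the setting and restate the three inequalities in terms of a single function of $\alpha$.

\subsection{Framework}

By a \emph{Dirichlet space} we mean the setting of \cite{Mori}. Thus $E$ is a locally compact separable metric space, $m$ is a Radon measure of full support, and $(\cE,\cF)$ is a regular symmetric Dirichlet form on $L^2(E;m)$. Its Hunt process $X$ is assumed to have a transition density $p_t(x,y)$ from every starting point. We take the density jointly measurable and symmetric, with the Chapman--Kolmogorov equation holding everywhere. For $\alpha>0$ and a measure $\lambda$ put
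\[
r_\alpha(x,y)=\int_0^\infty e^{-\alpha t}p_t(x,y)\,dt,\qquad R_\alpha\lambda=\int_E r_\alpha(x,\cdot)\,\lambda(dx),\qquad R_\alpha f=R_\alpha(f m).
\]
Elements of $\cF$ are taken quasi-continuous, and $\cC$ is the set of those which are continuous with compact support. We write $\cE(u)=\cE(u,u)$. The letter $\mu$ always denotes a positive Radon measure on $E$.

Let $\Cp$ be the capacity defined by $\cE_\alpha$. We use the following facts from \cite[Sections 2.1, 2.2, 2.4 and 4.2]{FOT}; for (P3) see also \cite{FU}. The case of general $\alpha$ reduces to $\alpha=1$ on replacing $m$ by $\alpha m$.
\begin{itemize}
\item[(P1)] For compact $K$, $\Cp(K)$ is the infimum of $\cE_\alpha(v)$ over $v\in\cC$ with $v\ge1$ on $K$. It is continuous along decreasing sequences of compact sets. It is also the minimum of $\cE_\alpha(v)$ over $v\in\cF$ with $v\geq1$ q.e.\ on $K$. The minimizer is $e_K=R_\alpha\lambda_K$, where $\lambda_K$ is a measure on $K$ of mass $\Cp(K)$. We have $e_K\le1$ q.e., $e_K=1$ q.e.\ on $K$, and $\cE_\alpha(e_K,v)\ge0$ whenever $v\ge0$ q.e.\ on $K$.
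\item[(P2)] For Borel $0\le f\in L^2(m)$, the function $R_\alpha f$ is a quasi-continuous element of $\cF$ and $\cE_\alpha(R_\alpha f,v)=\int fv\,dm$. A sequence converging in $\cF$ has a subsequence converging q.e.\ to the same limit.
\item[(P3)] $\int_0^\infty 2s\,\Cp(\{|u|\ge s\})\,ds\le4\,\cE_\alpha(u)$ for $u\in\cC$.
\end{itemize}

A \emph{Young function} is a convex function $\Phi:[0,\infty)\to[0,\infty)$ which vanishes exactly at $0$. Its right derivative is denoted by $\Phi'$. For fixed $\alpha$ set
\begin{equation}\label{eq_M}
M_\Phi=\sup\Bigl\{\int_E\Phi(u^2)\,d\mu:\ u\in\cC,\ \cE_\alpha(u)\le1\Bigr\}.
\end{equation}

\begin{Lem}\label{Lem_ext}
If $M_\Phi<\infty$, then $\mu$ charges no set of zero capacity, and $\cC$ can be replaced by $\cF$ in \eqref{eq_M}.
\end{Lem}

\begin{proof}
If $v\in\cC$ and $v\geq1$ on a compact set $K\ne\varnothing$, then $\mu(K)\Phi(1/\cE_\alpha(v))\le M_\Phi$. The first claim follows from (P1) and inner regularity. Every $u\in\cF$ with $\cE_\alpha(u)\le1$ is a q.e.\ limit of functions admissible in \eqref{eq_M}, so Fatou's lemma gives the second.
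\end{proof}

\begin{Lem}\label{Lem_trunc}
Let $\lambda(E)\le1$, $s\ge0$ and $t>0$. Then $(R_\alpha\lambda-s)^+\wedge t$ is a quasi-continuous element of $\cF$, and $\cE_\alpha\bigl((R_\alpha\lambda-s)^+\wedge t\bigr)\le t$.
\end{Lem}

\begin{proof}
Let $F(y)=(y-s)^+\wedge t$, and let $\mathcal B$ be the set of quasi-continuous functions $v\in\cF$ with $\cE_\alpha(v)\le t$. By the Banach--Saks theorem and (P2), $\mathcal B$ is closed under pointwise limits of sequences.

Let $g=R_\alpha f$, where $f\ge0$ is bounded and $\int f\,dm\le1$. The map $y\mapsto y-2F(y)$ is a normal contraction, so $\cE_\alpha(g-2F(g))\le\cE_\alpha(g)$. Expanding, we get
\[
\cE_\alpha(F(g))\le\cE_\alpha(g,F(g))=\int_E fF(g)\,dm\le t .
\]
Thus $F(g)\in\mathcal B$. Apply this to $f=f_\delta\wedge n$, where $f_\delta=e^{-\alpha\delta}\int p_\delta(x,\cdot)\lambda(dx)$. As $n\uparrow\infty$, the function $g$ increases everywhere to
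\[
R_\alpha f_\delta=\int_E\int_\delta^\infty e^{-\alpha\tau}p_\tau(x,\cdot)\,d\tau\,\lambda(dx),
\]
which in turn increases everywhere to $R_\alpha\lambda$ as $\delta\downarrow0$.
\end{proof}

\subsection{The classes $\cK^{(p,q)}(X)$ and $\cK^{(p,q),\theta}(X)$}

For $p,q\in[1,\infty)$ we normalize the Lorentz quasi-norms by
\[
\|f\|_{p,q}^q=q\int_0^\infty\bigl(t\,\mu(|f|>t)^{1/p}\bigr)^q\,\frac{dt}t,\qquad \|f\|_{p,\infty}=\sup_{t>0}t\,\mu(|f|>t)^{1/p}.
\]
Then $\|f\|_{p,p}=\|f\|_{L^p(\mu)}$ and $\|f\|_{p,\infty}\le\|f\|_{p,q}$.

\begin{Def}
For $p\in[1,\infty)$ and $q\in[1,\infty]$ put $\gamma_{p,q}(\alpha)=\sup_{x\in E}\|r_\alpha(x,\cdot)\|_{p,q}$. We write $\mu\in\cD^{(p,q)}(X)$ if $\gamma_{p,q}(\alpha)$ is finite for some $\alpha$. We write $\mu\in\cK^{(p,q)}(X)$ if it tends to $0$, and $\mu\in\cK^{(p,q),\theta}(X)$ if it is $O(\alpha^{-\theta})$, as $\alpha\to\infty$.
\end{Def}

For $q=p$ these are Mori's classes. On the side of the embeddings, define
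\[
S_p(\alpha)=\sup\bigl\{\|u\|^2_{L^{2p}(\mu)}:\ u\in\cC,\ \cE_\alpha(u)\le1\bigr\}.
\]
Call $\sigma:(0,\infty)\to(0,\infty)$ a \emph{rate} if $\sigma(\alpha)$ is nonincreasing and $\alpha\sigma(\alpha)$ is nondecreasing. Since $\cE_\alpha\le\cE_\beta\le(\beta/\alpha)\cE_\alpha$ for $\alpha\le\beta$, the function $S_p$ is a rate unless it is identically $0$ or $\infty$. In this notation \cite[Theorem 4.1 (i)]{Mori} reads
\begin{equation}\label{eq_SV}
S_p(\alpha)\le\gamma_p(\alpha),\qquad p\in[1,\infty).
\end{equation}

\begin{Lem}\label{Lem_dict}
The inequalities \Sob, \Inf{} and \GN{} are equivalent, respectively, to $S_p(\alpha)<\infty$, $S_p(\alpha)\to0$ and $S_p(\alpha)=O(\alpha^{-\theta})$ as $\alpha\to\infty$.
\end{Lem}

\begin{proof}
The first equivalence is Lemma \ref{Lem_ext}. For $\alpha\ge1$ we have $\cE_1(u)\le\cE_\alpha(u)$ and $\|u\|^2_{L^2(m)}\le\cE_\alpha(u)/\alpha$. Hence \Inf{} gives $S_p(\alpha)\le\eps+K(\eps)/\alpha$, and \GN{} gives $S_p(\alpha)\le C\alpha^{-\theta}$. For the converses use
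\[
\|u\|_{L^{2p}(\mu)}^2\le S_p(\alpha)\bigl(\cE_1(u)+\alpha\|u\|_{L^2(m)}^2\bigr),
\]
with $\alpha$ large in the case of \Inf{} and with $\alpha=\cE_1(u)/\|u\|^2_{L^2(m)}\geq 1$ in the case of \GN.
\end{proof}

\subsection{Dirichlet spaces on trees}\label{Sec_trees}

Take a finite tree with root $o$, and let $E$ be the set of its other vertices. Write $x^-$ for the parent of $x$ and $x\wedge y$ for the last common ancestor of $x$ and $y$. Given heights with $H(o)=0$ and $H(x)>H(x^-)$, put
\[
\cE(u)=\sum_{x\in E}\frac{(u(x)-u(x^-))^2}{H(x)-H(x^-)},\qquad u(o):=0 .
\]
Any finite measure $m$ of full support makes this a Dirichlet space. The function $G(x,y)=H(x\wedge y)$ satisfies $\cE(G(x,\cdot),v)=v(x)$, so it is the Green function. By the resolvent equation,
\begin{equation}\label{eq_G}
G(x,y)-\alpha\int_E G(x,z)G(z,y)\,m(dz)\le r_\alpha(x,y)\le G(x,y).
\end{equation}

A countable disjoint union of finite Dirichlet spaces is again a Dirichlet space, and its resolvent kernel vanishes between different components. So $\gamma_{p,q}$ for the union is the supremum of its values on the components. The same is true of $S_p$, because $\|u\|^2_{L^{2p}(\mu)}=\|u^2\|_{L^p(\mu)}$ is subadditive over the components.

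\section{Testing on truncated potentials}\label{Sec_Young}

In this section $\alpha>0$ is fixed. We compare $M_\Phi$ with three quantities defined by the resolvent kernel:
\begin{gather*}
P_\Phi=\sup_{\lambda(E)\le1,\ T>0}\int_E\Phi\Bigl(\frac{(R_\alpha\lambda\wedge T)^2}T\Bigr)d\mu,\qquad
Q_\Phi=\sup_{x\in E,\ T>0}\int_E\Phi\Bigl(\frac{(r_\alpha(x,\cdot)\wedge T)^2}T\Bigr)d\mu,\\
W_\Phi=\sup_{x\in E,\ t>0}\Phi(t)\,\mu\bigl(r_\alpha(x,\cdot)>t\bigr).
\end{gather*}
The test functions in $Q_\Phi$ are the analogues of Moser's truncated logarithms \cite{Moser}. We also put
\[
A_\Phi=\sup_{t>0}\ \Phi'(t)\int_t^\infty\frac{ds}{\Phi(s)},\qquad
B_\Phi=\sup_{T>0}\int_0^T\frac{\Phi'(y)}{\Phi(\sqrt{yT})}\,dy .
\]

\begin{Thm}\label{Thm_Young}
Let $\Phi$ be a Young function.
\begin{itemize}
\item[(i)] $W_\Phi\le Q_\Phi\le P_\Phi\le M_\Phi\le62\,P_\Phi$.
\item[(ii)] If $A_\Phi<\infty$, then $M_\Phi\le62\,(1+2A_\Phi)\,Q_\Phi$.
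\item[(iii)] If $A_\Phi+B_\Phi<\infty$, then $M_\Phi\le62\,(2A_\Phi+B_\Phi)\,W_\Phi$.
\end{itemize}
\end{Thm}

No growth condition is imposed on $\Phi$, so we cannot afford to multiply $u$ by a constant larger than $1$. Instead we show that a function $u$ in the unit ball is either handled by (P3) or is close to an equilibrium potential. In the second case, away from its top levels, $u$ is the midpoint of a truncated potential and another function in the unit ball.

\begin{proof}[Proof of Theorem \ref{Thm_Young}]
We drop the subscript $\Phi$. The inequalities $W\le Q\le P$ are immediate, and $P\le M$ follows from Lemmas \ref{Lem_ext} and \ref{Lem_trunc}. To prove $M\le62P$, assume $P<\infty$.

\emph{Step 1: an isocapacitary inequality.} We claim that every compact $K\neq\varnothing$ satisfies
\begin{equation}\label{eq_isocap}
\mu(K)\le P\big/\Phi\bigl(1/\Cp(K)\bigr),
\end{equation}
where the right-hand side is $0$ if $\Cp(K)=0$. Let $K'$ be a compact set whose interior $O$ contains $K$. Then $\Cp(K')\ge\alpha m(O)>0$, and $R_\alpha\lambda_{K'}=1$ holds $m$-a.e.\ on $O$. For every $y\in O$,
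\[
R_\alpha\lambda_{K'}(y)\ge e^{-\alpha t}\int_Ep_t(y,z)R_\alpha\lambda_{K'}(z)\,m(dz)\ge e^{-\alpha t}\,\mathbb P_y(X_t\in O)\longrightarrow1\quad(t\downarrow0).
\]
Taking $T=1/\Cp(K')$ and $\lambda=T\lambda_{K'}$ in the definition of $P$, we get $\Phi(T)\mu(K)\le P$. Now let $K'\downarrow K$.

\emph{Step 2: we may assume $M<\infty$.} Let $L$ be compact, and let $\Phi_N$ be equal to $\Phi$ on $[0,N]$ and affine with slope $\Phi'(N)$ on $[N,\infty)$. Replacing $(\Phi,\mu)$ by $(\Phi_N,1_L\mu)$ does not increase $P$. By monotone convergence it suffices to treat these pairs. Since $\Phi(t)\ge\Phi(1)t$ for $t\ge1$, \eqref{eq_isocap} gives
\[
\mu(K\cap L)\le\max\{\mu(L),P/\Phi(1)\}\,\Cp(K)
\]
for all compact $K$. Together with (P3) and $\Phi_N(t)\le\Phi'(N)t$, this shows that $M$ is finite for $(\Phi_N,1_L\mu)$.

\emph{Step 3: the first case.} Let $u\in\cC$ with $\cE_\alpha(u)\le1$. Replacing $u$ by $|u|$, we assume $u\geq0$. Put $c(s)=\Cp(\{u\ge s\})$, so that $s^2c(s)\le1$. The function $s^2c(s)$ is upper semicontinuous by (P1), tends to $0$ as $s\downarrow0$ by (P3), and vanishes for large $s$. It therefore attains its maximum at some $s_0>0$. Write the maximum as $1-\eps$.

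Convexity gives $\Phi'(s^2)(1/c(s)-s^2)\le\Phi(1/c(s))$ when $c(s)>0$. If $\eps>0$, it follows from \eqref{eq_isocap} that for every $\ell\ge0$,
\begin{equation}\label{eq_top}
\int_E\bigl(\Phi(u^2)-\Phi(\ell^2)\bigr)^+d\mu=\int_\ell^\infty2s\,\Phi'(s^2)\,\mu(u>s)\,ds\le P\int_\ell^\infty\frac{2s\,c(s)}{1-s^2c(s)}\,ds .
\end{equation}
If $\eps\ge1/8$, we take $\ell=0$ and obtain $\int\Phi(u^2)\,d\mu\le32P$ from (P3).

\emph{Step 4: the second case.} Suppose $\eps<1/8$. Let $K=\{u\ge s_0\}$, $f=s_0e_K$ and $w=u-f$. Then $\cE_\alpha(f)=1-\eps$, and $\cE_\alpha(f,w)\ge0$ by (P1). Moreover $2\cE_\alpha(f,w)+\cE_\alpha(w)\le\eps$. Hence
\begin{equation}\label{eq_comb}
\cE_\alpha(\xi f+\zeta w)\le\xi^2(1-\eps)+\zeta^2\eps\qquad\text{for }0\le\xi\le\zeta .
\end{equation}
Set
\[
\ell=\frac{s_0}{1+2\eps},\qquad \psi=\bigl((1+2\eps)f\bigr)\wedge\ell,\qquad v=(1-2\eps)f+2w .
\]
We have $\psi=(R_\alpha\lambda\wedge T)/\sqrt T$ with $T=\ell^2$ and $\lambda=s_0^2\lambda_K$, a measure of mass $1-\eps$. Thus $\int\Phi(\psi^2)\,d\mu\le P$. If $\eps=0$, then $u=f=\psi$ q.e., so $\int\Phi(u^2)\,d\mu\le P$. Let now $\eps>0$.

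By \eqref{eq_comb}, $\cE_\alpha(v)\le1-\eps+8\eps^2\le1$, so $\int\Phi(v^2)\,d\mu\le M$ by Lemma \ref{Lem_ext}. On $\{\psi<\ell\}$ we have $u=(v+\psi)/2$, and we use the convexity of $y\mapsto\Phi(y^2)$. On the complement, $\Phi(\psi^2)=\Phi(\ell^2)$. In both cases,
\begin{equation}\label{eq_split}
\Phi(u^2)\le\tfrac12\Phi(v^2)+\Phi(\psi^2)+\bigl(\Phi(u^2)-\Phi(\ell^2)\bigr)^+\qquad\mu\text{-a.e.}
\end{equation}

We show that the last integral in \eqref{eq_top} is at most $30$. Its integrand is bounded by $2/(\eps s)$. So the range $\ell\le s\le(1+8\eps)s_0$ contributes at most
\[
\frac2\eps\log\bigl((1+2\eps)(1+8\eps)\bigr)\le20 .
\]
Next let $s=(1+y)s_0$ with $y\ge8\eps$ and $c(s)>0$, and put $\tau=1/(s_0^2c(s))$. The function $f+(y/\eps)w$ is at least $s_0(1+y^2/\eps)$ q.e.\ on $\{u\ge s\}$, and its energy is at most $1+y^2/\eps$ by \eqref{eq_comb}. Hence $\tau\ge1+y^2/\eps$ by (P1). Since $2y+y^2\le y^2/(2\eps)\le(\tau-1)/2$, we get
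\[
\frac{2s\,c(s)}{1-s^2c(s)}\,ds=\frac{2(1+y)}{\tau-(1+y)^2}\,dy\le\frac{4(1+y)}{\tau-1}\,dy .
\]
The range $8\eps\le y\le1$ therefore contributes at most $\int_{8\eps}^\infty8\eps y^{-2}dy=1$. For $y\ge1$ we have $\tau\ge9$, so the right-hand side is at most $\frac94\cdot2s\,c(s)\,ds$. By (P3) this range contributes at most $9$.

Integrating \eqref{eq_split}, we find $\int\Phi(u^2)\,d\mu\le M/2+31P$. Altogether $M\le\max\{32P,\,M/2+31P\}$. As $M$ is finite, (i) follows.

\emph{Step 5: from potentials to kernels.} Let $\lambda(E)\le1$ and $T>0$. Put
\[
F_0=\int_E\bigl(r_\alpha(x,\cdot)\wedge T\bigr)\lambda(dx),\qquad F_1=\int_E\bigl(r_\alpha(x,\cdot)-T\bigr)^+\lambda(dx),
\]
so that $F_0\le R_\alpha\lambda\wedge T\le F_0+F_1$. On $[0,T]$ the function $\phi(s)=\Phi(s^2/T)$ is convex, vanishes at $0$ and has Lipschitz constant at most $2\Phi'(T)$. By Jensen's inequality,
\[
\phi(R_\alpha\lambda\wedge T)\le\int_E\phi\bigl(r_\alpha(x,\cdot)\wedge T\bigr)\lambda(dx)+2\Phi'(T)F_1 .
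\]
Since $\int F_1\,d\mu\le W\int_T^\infty ds/\Phi(s)$, we obtain $P\le Q+2AW$. This proves (ii). Finally,
\[
\int_E\phi\bigl(r_\alpha(x,\cdot)\wedge T\bigr)d\mu=\int_0^T\Phi'(y)\,\mu\bigl(r_\alpha(x,\cdot)>\sqrt{yT}\bigr)dy\le BW .
\]
Thus $Q\le BW$, which proves (iii).
\end{proof}

The next proposition shows that the hypotheses in (ii) and (iii) are necessary, and that the constants are of the right order for every $\Phi$.

\begin{Prop}\label{Prop_sharp}
Let $\Phi$ be a Young function; $A_\Phi$ and $B_\Phi$ may be infinite.
\begin{itemize}
\item[(i)] There are a Dirichlet space and a measure $\mu$ with $W_\Phi\le1$, $Q_\Phi\le4$ and $M_\Phi\ge A_\Phi/4$.
\item[(ii)] There are a Dirichlet space and a measure $\mu$ with $W_\Phi\le1$ and $M_\Phi\ge B_\Phi$.
\end{itemize}
\end{Prop}

\begin{proof}
We construct trees on which the upper bounds hold with $G$ in place of $r_\alpha$, and functions $u$ with $\cE(u)=1$ for which $\int\Phi(u^2)\,d\mu$ reaches the lower bound in the limit. This suffices. Indeed $r_\alpha\le G$, we can make $\cE_\alpha(u)$ arbitrarily close to $1$ by taking $m$ small, and we can then form a disjoint union.

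(i) Fix $t,\delta>0$ and $n\ge1$. Let $H_0=t$ and $H_j=t+2^j\delta$ for $j\ge1$. Let $N_j$ be the least power of two with $N_j\ge\Phi(H_j)/\Phi(t)$; thus $N_0=1$. The root has one child, which forms generation $0$. For $1\le j\le n$, each vertex of generation $j-1$ has $N_j/N_{j-1}$ children. The $N_j$ vertices of generation $j$ have height $H_j$. Let $\mu$ be uniform on generation $n$, with total mass $1/\Phi(t)$.

The function $G(x,\cdot)$ takes only the values $H_j$, and
\[
\mu\bigl(G(x,\cdot)\ge H_j\bigr)\le\frac1{N_j\Phi(t)}\le\frac1{\Phi(H_j)} .
\]
Hence $W_\Phi\le1$, and the set $\{G(x,\cdot)\ge T\}$ contributes at most $1$ to the integral defining $Q_\Phi$. If $H_j<T$, put $\kappa_j=(H_j-t)/(T-t)$. The Cauchy--Schwarz inequality gives $H_j^2/T\le t+\kappa_j(H_j-t)$, and so $\Phi(H_j^2/T)\le\Phi(t)+\kappa_j\Phi(H_j)$. Since these $\kappa_j$ sum to at most $2$, the set $\{G(x,\cdot)<T\}$ contributes at most $3$. Thus $Q_\Phi\le4$.

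Let $\rho_j=t+\sum_{i=1}^j(H_i-H_{i-1})/N_i$, and let $u=\rho_j/\sqrt{\rho_n}$ on generation $j$. Then $\cE(u)=1$. Using $N_i\le2\Phi(H_i)/\Phi(t)$ and $H_i-H_{i-1}\ge(H_{i+1}-H_i)/2$, we get
\[
\int_E\Phi(u^2)\,d\mu=\frac{\Phi(\rho_n)}{\Phi(t)}\ge\frac{\Phi'(t)(\rho_n-t)}{\Phi(t)}\ge\frac{\Phi'(t)}4\int_{H_1}^{H_{n+1}}\frac{ds}{\Phi(s)} .
\]
Let $n\to\infty$, then $\delta\to0$, and take the supremum over $t$.

(ii) Take the path $o,1,\dots,n$ with $H(k)=kT/n$, and define $\mu$ by $\mu(\{k,\dots,n\})=1/\Phi(H(k))$. Since $G(x,\cdot)\le H$, we have $W_\Phi\le1$. The function $u=H/\sqrt T$ satisfies $\cE(u)=1$ and
\[
\int_E\Phi(u^2)\,d\mu=\int_0^T\Phi'(y)\,\mu\bigl(H>\sqrt{yT}\bigr)\,dy .
\]
For $0<s<T$, $\mu(H>s)\to1/\Phi(s)$ as $n\to\infty$. Apply Fatou's lemma and take the supremum over $T$.
\end{proof}

\section{Main results}\label{Sec_main}

We first characterize the three inequalities by weak type conditions. We then determine how far a decay of $S_p(\alpha)$ improves weak type towards strong type.

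\subsection{Weak $L^p$-Kato is equivalent to the Sobolev embedding}

\begin{Thm}\label{Thm_weak}
Let $p\in(1,\infty)$. For every Radon measure $\mu$ and every $\alpha>0$,
\begin{equation}\label{eq_weak}
\gamma_{p,\infty}(\alpha)\le S_p(\alpha)\le\Bigl(\frac{248\,p}{p-1}\Bigr)^{1/p}\gamma_{p,\infty}(\alpha).
\end{equation}
Consequently \Sob, \Inf{} and \GN{} hold if and only if $\mu$ belongs to $\cD^{(p,\infty)}(X)$, $\cK^{(p,\infty)}(X)$ and $\cK^{(p,\infty),\theta}(X)$, respectively. The first inequality in \eqref{eq_weak} also holds for $p=1$.
\end{Thm}

\begin{proof}
For $\Phi(t)=t^p$ we have $M_\Phi=S_p(\alpha)^p$, $W_\Phi=\gamma_{p,\infty}(\alpha)^p$, $A_\Phi=p/(p-1)$ and $B_\Phi=2$. Apply Theorem \ref{Thm_Young} and Lemma \ref{Lem_dict}.
\end{proof}

\begin{Rmk}\label{Rmk_weak}\quad
\begin{enumerate}
\item By Proposition \ref{Prop_sharp} (i), the number $248$ cannot be replaced by one smaller than $1/4$. For $p=1$ the weak type condition does not imply the embedding.
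\item Let $1\le p_0<s<p$ and $1/s=(1-\tau)/p_0+\tau/p$. The elementary inequality $\|f\|_{L^s(\mu)}\le C\|f\|_{p_0,\infty}^{1-\tau}\|f\|_{p,\infty}^\tau$ gives
\[
\gamma_s(\alpha)\le C\,S_{p_0}(\alpha)^{1-\tau}S_p(\alpha)^\tau .
\]
For $p_0=1$ this contains the three conclusions of \cite[Theorem 4.7]{Mori} for $1<s<p$, with the hypothesis $\mu\in\cD^1(X)$ weakened to \textup{(Sob)}$_1$.
\end{enumerate}
\end{Rmk}

\subsection{Sobolev embedding implies $L^p$-Kato at the endpoint}

\begin{Thm}\label{Thm_endpoint}
Let $p,q\in[1,\infty)$.
\begin{itemize}
\item[(i)] For every Radon measure $\mu$ and every $\alpha>0$,
\begin{equation}\label{eq_endpoint}
\gamma_{p,q}(\alpha)\le6\,\sup_{\beta\ge\alpha}\Bigl(\frac\beta\alpha\Bigr)^{1/q}S_p(\beta).
\end{equation}
\item[(ii)] For every rate $\sigma$ there are a Dirichlet space and a Radon measure $\mu$ such that $S_p\le\sigma$ and
\[
\gamma_{p,q}(\alpha)\ge\frac1{384}\,\sup_{\beta\ge\alpha}\Bigl(\frac\beta\alpha\Bigr)^{1/q}\sigma(\beta)\qquad\text{for all }\alpha\ge1 .
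\]
If $p>1$, this measure belongs to $\cD^1(X)$.
\end{itemize}
\end{Thm}

In particular, a bound $S_p\le\sigma$ implies $\mu\in\cD^p(X)$ in all Dirichlet spaces if and only if $\sigma(\beta)=O(\beta^{-1/p})$. For power rates we obtain the following.

\begin{Cor}\label{Cor_endpoint}
Let $p\in[1,\infty)$ and $\theta\in(0,1]$.
\begin{itemize}
\item[(i)] \GN{} implies $\mu\in\cK^{(p,q),\theta}(X)$ for every $q\in[1/\theta,\infty]$. If $p>1$, each of these conditions is equivalent to \GN.
\item[(ii)] If $1\le q<1/\theta$, then \GN{} does not even imply $\mu\in\cD^{(p,q)}(X)$.
\item[(iii)] If $p\theta\ge1$, then \GN{} holds if and only if $\mu\in\cK^{p,\theta}(X)$.
\item[(iv)] If $p\theta<1$, there are two Dirichlet spaces with the same $E$, $m$ and $\cF$, whose forms satisfy $\widetilde\cE/12\le\cE\le3\widetilde\cE$, and a measure $\mu\in\cK^{p,\theta}(\widetilde X)\setminus\cD^p(X)$.
\end{itemize}
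\end{Cor}

\begin{Rmk}\quad
\begin{enumerate}
\item By (iii), for $p\theta\ge1$ the class $\cK^{p,\theta}(X)$ does not change when $\cE$ is replaced by a comparable form. By (iv), this stability fails for $p\theta<1$, and it fails for $\cD^p(X)$ and $\cK^p(X)$ for every $p$. So no functional inequality that is stable under such replacements can characterize these classes in general.
\item By (ii) and Remark \ref{Rmk_weak}, none of the classes $\cD^{(1,q)}(X)$, $1\le q\le\infty$, characterizes \textup{(Sob)}$_1$. Theorem \ref{Thm_Young} (i) still applies in that case.
\end{enumerate}
\end{Rmk}

The idea behind \eqref{eq_endpoint} is to use a different parameter $\beta$ at each level of $r_\alpha(x,\cdot)$. All levels share the total mass $1/\alpha$. Most of them therefore carry little mass, and at those levels $\beta$ can be taken large.

\begin{Lem}\label{Lem_level}
Let $p,q\in[1,\infty)$ and assume \Sob. Fix $x\in E$ and $\alpha>0$, and put $g=r_\alpha(x,\cdot)$ and $a(t)=t\,m(g>t)$. Then
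\begin{equation}\label{eq_mass}
a(t)\le\frac1\alpha,\qquad\int_0^\infty a(t)\,\frac{dt}t\le\frac1\alpha,
\end{equation}
and, with the convention $S_p(\infty)=0$,
\begin{equation}\label{eq_level}
\|g\|_{p,q}^q\le q\,4^q\int_0^\infty S_p\bigl(1/a(t)\bigr)^q\,\frac{dt}t .
\end{equation}
\end{Lem}

\begin{proof}
Both parts of \eqref{eq_mass} follow from $\int g\,dm\le1/\alpha$. Let $w=(g-t)^+\wedge t$. Lemma \ref{Lem_trunc} gives $\cE(w)\le t$, and clearly $\|w\|^2_{L^2(m)}\le t\,a(t)$. By Lemma \ref{Lem_ext}, for every $\beta>0$,
\[
t^2\mu(g>2t)^{1/p}\le\|w\|^2_{L^{2p}(\mu)}\le S_p(\beta)\,\cE_\beta(w)\le S_p(\beta)\,t\,\bigl(1+\beta a(t)\bigr).
\]
If $a(t)>0$, take $\beta=1/a(t)$. If $a(t)=0$, then $w=0$ $m$-a.e., so $\cE_\beta(w)=0$. In both cases
\[
2t\,\mu(g>2t)^{1/p}\le4\,S_p\bigl(1/a(t)\bigr).
\]
Raise this to the power $q$ and integrate against $q\,dt/t$.
\end{proof}

For the lower bound we use a birth and death chain which spends a time of order $a_k$ at the level where the Green function is of order $2^k$.

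\begin{Lem}\label{Lem_path}
Let $p,q\in[1,\infty)$, let $\sigma$ be a rate and let $a_1,\dots,a_N\in(0,1]$. On the path $o,1,\dots,N$ put
\[
H(k)=2^{k+1}-2,\quad m(\{k\})=2^{-k}a_k,\quad \mu(\{k\})=(2^{-k}b_k)^p,\quad b_k=\frac{\sigma(1/a_k)}{12},
\]
and let $\widetilde\cE(u)=\sum_k2^{-k}u(k)^2$. Then the following hold.
\begin{itemize}
\item[(a)] $\widetilde\cE/12\le\cE\le3\widetilde\cE$.
\item[(b)] For the form $\cE$ we have $S_p\le\sigma$. For the form $\widetilde\cE$ we have $\gamma_p\le\sigma$.
\item[(c)] For the form $\cE$ we have $\gamma_{p,q}(\alpha)\ge\frac14\bigl(\sum_kb_k^q\bigr)^{1/q}$ whenever $\alpha\sum_ka_k\le1/4$.
\item[(d)] If $p>1$, then for the form $\cE$ we have $\gamma_1(\alpha)\le C_p\,\sigma(1)^p$ for all $\alpha$, where $C_p$ depends only on $p$.
\end{itemize}
\end{Lem}

\begin{proof}
Put $v_k=2^{-k/2}u(k)$ and $v_0=0$. Then $\widetilde\cE(u)=\sum v_k^2$ and $\cE(u)=\sum(v_k-2^{-1/2}v_{k-1})^2$. The triangle inequality in $\ell^2$ gives (a), because $(1-2^{-1/2})^2\ge1/12$ and $(1+2^{-1/2})^2\le3$.

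Since $\sigma$ is a rate, $\sigma(1/a_k)\le(1+\beta a_k)\sigma(\beta)$ for all $\beta>0$. Hence
\[
\|u\|^2_{L^{2p}(\mu)}\le\sum_kb_kv_k^2\le\frac{\sigma(\beta)}{12}\sum_k(1+\beta a_k)v_k^2\le\sigma(\beta)\,\cE_\beta(u).
\]
The resolvent kernel of $\widetilde\cE$ is diagonal with entries $2^k/(1+\beta a_k)$. For this form, therefore, $\gamma_p(\beta)=\max_kb_k/(1+\beta a_k)\le\sigma(\beta)$. This proves (b).

If $\alpha\sum a_k\le1/4$, then \eqref{eq_G} gives
\[
r_\alpha(N,k)\ge H(k)\Bigl(1-\alpha\sum_iH(i)\,2^{-i}a_i\Bigr)\ge\frac{H(k)}2\ge2^{k-1}.
\]
So $\mu(r_\alpha(N,\cdot)>t)^{1/p}\ge2^{-k}b_k$ for $2^{k-2}<t<2^{k-1}$. This interval contributes at least $(2^{-q}-4^{-q})b_k^q\ge4^{-q}b_k^q$ to $\|r_\alpha(N,\cdot)\|_{p,q}^q$, which proves (c). Finally, $\gamma_1(\alpha)\le\sum_k2^{k+1}2^{-kp}b_k^p$ and $b_k\le\sigma(1)$, which proves (d).
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm_endpoint}]
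(i) Let $D$ be the supremum in \eqref{eq_endpoint}, which we may assume finite. Since $1/a(t)\ge\alpha$, we have $S_p(1/a(t))^q\le D^q\alpha\,a(t)$. By \eqref{eq_mass} and \eqref{eq_level},
\[
\|r_\alpha(x,\cdot)\|_{p,q}\le4q^{1/q}D\le6D .
\]

(ii) Take the disjoint union of the paths of Lemma \ref{Lem_path} with $a_1=\dots=a_N=a$, over all $N\ge1$ and all rational $a\in(0,1]$. Then $S_p\le\sigma$ by (b), and $\mu\in\cD^1(X)$ for $p>1$ by (d). Given $\beta\ge\alpha\ge1$, let $N=\lceil\beta/\alpha\rceil$. Then $N<2\beta/\alpha$, so there is a rational $a$ with $1/(8\beta)\le a\le1/(4N\alpha)$. On this component $b_k\ge\sigma(8\beta)/12\ge\sigma(\beta)/96$, and (c) gives $\gamma_{p,q}(\alpha)\ge(\beta/\alpha)^{1/q}\sigma(\beta)/384$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor_endpoint}]
By Lemma \ref{Lem_dict}, \GN{} means $S_p(\beta)\le C\beta^{-\theta}$ for $\beta\ge1$. If $1/\theta\le q<\infty$, then \eqref{eq_endpoint} gives $\gamma_{p,q}(\alpha)\le6C\alpha^{-\theta}$ for $\alpha\geq1$. The rest of (i) follows from $\gamma_{p,\infty}\le\gamma_{p,q}$ and Theorem \ref{Thm_weak}. Taking $q=p$, and using \eqref{eq_SV} for the converse, we get (iii). For (ii), apply Theorem \ref{Thm_endpoint} (ii) with $\sigma(\beta)=\beta^{-\theta}$. For (iv), use the same union of paths with $q=p$, together with Lemma \ref{Lem_path} (a) and (b).
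\end{proof}

The threshold $p\theta=1$ is already attained by a familiar diffusion.

\begin{Ex}[Ornstein--Uhlenbeck process]\label{Ex_OU}
Let $E=\R$, $m(dx)=e^{-x^2}dx$ and $\cE(u)=\int(u')^2dm$. For $p\geq1$ and $0<\theta<1/p$, put
\[
\mu(dx)=|x|^{p+1-2p\theta}e^{-px^2}dx .
\]
If $p>1$, then $\mu\le Cm$, so $\mu$ is of Kato class. We show that \GN{} holds but $\mu\notin\cD^p(X)$.

Let $\beta\ge1$, $\omega=(x^2+\beta)^{1/2}$, $u\in\cC$ and $v=ue^{-x^2/2}$. Integration by parts gives $\cE_{\beta+1}(u)=\int((v')^2+\omega^2v^2)\,dx$. Since $|\omega'|\le1\le\omega^2$, we have
\[
\sup\omega v^2\le\frac12\int|(\omega v^2)'|\,dx\le\cE_{\beta+1}(u).
\]
Therefore
\[
\int|u|^{2p}d\mu\le\beta^{-p\theta}\int(\omega v^2)^{p-1}\omega^2v^2\,dx\le\beta^{-p\theta}\cE_{\beta+1}(u)^p .
\]
Thus $S_p(\beta+1)\le\beta^{-\theta}$, and \GN{} holds.

The function $h(x)=\int_0^\infty e^{2sx-s^2}ds$ solves $h''-2xh'=2h$ and is bounded near $-\infty$. Hence $r_2(x,y)=c\,h(-x)h(y)$ for $y\le x$. We have $h(y)\ge\frac{\sqrt\pi}2e^{y^2}$ for $y\ge0$, and $h(-x)\ge e^{-3}/x$ for $x\ge1$. So, as $x\to\infty$,
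\[
\int r_2(x,y)^p\mu(dy)\ge c'x^{-p}\int_0^xy^{p+1-2p\theta}dy=c''x^{2(1-p\theta)}\longrightarrow\infty .
\]
Finiteness of $\gamma_p(\alpha)$ does not depend on $\alpha$ \cite[Section 2.2]{Mori}. Hence $\mu\notin\cD^p(X)$.
\end{Ex}

\begin{Ex}[The lower endpoint]\label{Ex_one}
Let $E=\{1,2,\dots\}$, $m(\{n\})=2^n$, $\mu(\{n\})=n2^n$ and $\cE(u)=\int u^2d\mu$. The resolvent kernel is diagonal, with $r_\alpha(n,n)=2^{-n}/(\alpha+n)$. So $\gamma_1(\alpha)=1$ for all $\alpha$, while $\gamma_p(\alpha)\le C_p/\alpha$ for $p>1$. By \eqref{eq_SV}, \GN{} holds for all $p>1$ and all $\theta\in(0,1]$. Nevertheless $\mu\in\cD^1(X)\setminus\cK^1(X)$.
\end{Ex}

\subsection{The range $p\theta<1$ under integrability of the resolvent}

In the counterexamples for $p\theta<1$, the mass of $r_\alpha(x,\cdot)$ is spread over arbitrarily many dyadic levels. We measure this spread by fixing $\eta\in(0,1)$ and setting
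\[
\Lambda(\alpha)=\sup_{x\in E}\ \int_E\bigl(\alpha r_\alpha(x,\cdot)\bigr)^{1+\eta}dm\int_E\bigl(\alpha r_\alpha(x,\cdot)\bigr)^{1-\eta}dm .
\]
This quantity does not involve $\mu$.

\begin{Thm}\label{Thm_finite}
Let $p\in[1,\infty)$, and suppose that $\Lambda(\alpha_0)<\infty$ for some $\alpha_0>0$.
\begin{itemize}
\item[(i)] If $\int_1^\infty S_p(\beta)^p\,\frac{d\beta}\beta<\infty$, then $\mu\in\cK^p(X)$.
\item[(ii)] If \GN{} holds and $p\theta<1$, then $\gamma_p(\alpha)=O\bigl(\alpha^{-\theta}(\log\alpha)^{1/p-\theta}\bigr)$ as $\alpha\to\infty$.
\item[(iii)] If $\Lambda$ is bounded on $[\alpha_0,\infty)$, then for every $\theta\in(0,1]$, \GN{} holds if and only if $\mu\in\cK^{p,\theta}(X)$.
\end{itemize}
\end{Thm}

\begin{proof}
Let $\alpha\ge\alpha_0$ and $L=\log(e+\Lambda(\alpha))$. Since $r_\alpha\le r_{\alpha_0}$, we have $\Lambda(\alpha)\le(\alpha/\alpha_0)^2\Lambda(\alpha_0)$, so $L=O(\log\alpha)$. We claim that under \Sob,
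\begin{equation}\label{eq_finite}
\gamma_p(\alpha)^p\le C\Bigl(D+\int_{L\alpha}^\infty S_p(\beta)^p\,\frac{d\beta}\beta\Bigr),\qquad D=\sup_{\alpha\le\beta\le L\alpha}\frac\beta\alpha\,S_p(\beta)^p,
\end{equation}
where $C$ depends only on $p$ and $\eta$.

Use the notation of Lemma \ref{Lem_level}, and put $I_\pm=\int(\alpha g)^{1\pm\eta}dm\in(0,\infty)$. Chebyshev's inequality gives $\alpha a(t)\le I_\pm(\alpha t)^{\mp\eta}$. Let $t_0$ be the point at which these two bounds agree, and put $z(t)=\eta|\log(t/t_0)|$. Since $\Lambda(\alpha)^{1/2}\le e^{L/2}\le e^L/L$, we get
\[
\alpha\,a(t)\le\Lambda(\alpha)^{1/2}e^{-z(t)}\le L^{-1}e^{L-z(t)} .
\]
As $S_p$ is nonincreasing, the substitution $\beta=L\alpha e^{z(t)-L}$ gives
\[
\int_{\{z>L\}}S_p\bigl(1/a(t)\bigr)^p\,\frac{dt}t\le\frac2\eta\int_{L\alpha}^\infty S_p(\beta)^p\,\frac{d\beta}\beta .
\]
For the remaining $t$, take $\beta=\min\{1/a(t),L\alpha\}\in[\alpha,L\alpha]$. Then
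\[
S_p\bigl(1/a(t)\bigr)^p\le D\alpha/\beta\le D\bigl(\alpha a(t)+1/L\bigr).
\]
The set $\{z\le L\}$ has $dt/t$-measure $2L/\eta$, so by \eqref{eq_mass} it contributes at most $D(1+2/\eta)$. Now \eqref{eq_finite} follows from \eqref{eq_level} with $q=p$.

Under the assumption of (i), for large $\alpha$,
\[
D\le L\,S_p(\alpha)^p\le C\int_{\sqrt\alpha}^\alpha S_p(\beta)^p\,\frac{d\beta}\beta\longrightarrow0 ,
\]
and (i) follows. If $S_p(\beta)=O(\beta^{-\theta})$ with $p\theta<1$, then \eqref{eq_finite} gives $\gamma_p(\alpha)^p\le C\alpha^{-p\theta}L^{1-p\theta}$. This proves (ii). Together with Corollary \ref{Cor_endpoint} (iii) and \eqref{eq_SV}, it also proves (iii).
\end{proof}

\begin{Rmk}\quad
\begin{enumerate}
\item Suppose \Inf{} holds with $K(\eps)=C\exp(C\eps^{-\nu})$. The bound $S_p(\beta)\le\eps+K(\eps)/\beta$ gives $S_p(\beta)=O((\log\beta)^{-1/\nu})$, so (i) applies when $0<\nu<p$. For $p=1$ this is the condition of Aizenman and Simon \cite{AS}.
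\item Both (i) and (ii) are sharp. If $a_k\le2^{-k}$ in Lemma \ref{Lem_path}, then
\[
\int_E G(x,\cdot)^{1\pm\eta}dm\le\sum_{k\ge1}2^{(1+\eta)(k+1)}4^{-k}<\infty ,
\]
so every disjoint union of such paths has $\Lambda(1)<\infty$.

For (i), let $\sigma$ be any rate with $\int_1^\infty\sigma(\beta)^pd\beta/\beta=\infty$. On the $n$-th path take $a_k=2^{-k-2}/n$. By Lemma \ref{Lem_path} (c), $\gamma_p(n)\ge n$ if this path is long enough. The union satisfies $S_p\le\sigma$ and $\mu\notin\cD^p(X)$.

For (ii), take $\sigma(\beta)=\beta^{-\theta}$ and, for each $N$, the path of length $N$ with all $a_k=2^{-N}$. At $\alpha_N=2^N/(4N)$ we get
\[
\gamma_p(\alpha_N)\ge\tfrac1{48}N^{1/p}2^{-N\theta}\ge c\,\alpha_N^{-\theta}(\log\alpha_N)^{1/p-\theta}\qquad\text{for large }N.
\]
\end{enumerate}
\end{Rmk}

\begin{Ex}[Heat kernel upper bounds]\label{Ex_HK}
Let $\rho$ be the metric of $E$. Suppose that for some $c,d,w>0$,
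\[
m(B(x,r))\le c\,r^d\quad(r>0),\qquad p_t(x,y)\le\frac c{t^{d/w}}\Bigl(1+\frac{\rho(x,y)}{t^{1/w}}\Bigr)^{-d-w}\quad(0<t\le1).
\]
This covers Brownian motion and rotationally symmetric stable processes on $\R^d$, and the (sub-)Gaussian and jump type examples of \cite[Section 2.3]{Mori}. We check that $\Lambda$ is bounded on $[1,\infty)$ for small $\eta$, so that \eqref{eq_dichotomy} holds for all $p$ and $\theta$.

By the semigroup property, $p_t\le c(t\wedge1)^{-d/w}$ for all $t$. Hence $\|p_t(x,\cdot)\|_{L^{1+\eta}(m)}^{1+\eta}\le C(t\wedge1)^{-\eta d/w}$. If $\eta d<w$, Minkowski's inequality gives
\[
\int_E\bigl(\alpha r_\alpha(x,\cdot)\bigr)^{1+\eta}dm\le C\alpha^{\eta d/w},\qquad\alpha\geq1 .
\]
The volume bound gives $\int(1+\rho(x,\cdot)/r)^{-s}dm\le C_sr^d$ for $s>d$. Let $\kappa=\min\{1,w/2\}$. The function $t\mapsto\sup_x\int\rho(x,\cdot)^\kappa p_t(x,\cdot)\,dm$ is subadditive, and is at most $Ct^{\kappa/w}$ for $t\le1$. It is therefore at most $C(t^{\kappa/w}+t)$ for all $t$. With $\omega=(1+\alpha^{1/w}\rho(x,\cdot))^\kappa$, it follows that $\int\alpha r_\alpha(x,\cdot)\,\omega\,dm\le C$. If $\kappa(1-\eta)>\eta d$, H\"older's inequality gives
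\[
\int_E\bigl(\alpha r_\alpha(x,\cdot)\bigr)^{1-\eta}dm\le C\Bigl(\int_E\omega^{-(1-\eta)/\eta}dm\Bigr)^\eta\le C\alpha^{-\eta d/w} .
\]
The product of the two bounds is independent of $\alpha$.
\end{Ex}

\section{Application: The exponent in the Trudinger--Moser inequality}\label{Sec_TM}

Since Theorem \ref{Thm_Young} loses no constant inside $\Phi$, it also covers the limiting case $p=\infty$ of Theorem \ref{Thm_weak}, including the critical exponent. The form may be non-local.

\begin{Thm}\label{Thm_TM}
Let $\kappa>0$ and $\Phi(t)=e^{\kappa t}-1-\kappa t$. There is an absolute constant $C$ such that $W_\Phi\le M_\Phi\le C\,W_\Phi$ for every Dirichlet space, every Radon measure $\mu$ and every $\alpha>0$. In particular, if $\mu(E)<\infty$, the following are equivalent:
\begin{itemize}
\item[(i)] $\sup\bigl\{\int_Ee^{\kappa u^2}d\mu:\ u\in\cF,\ \cE_\alpha(u)\le1\bigr\}<\infty$,
\item[(ii)] $\sup_{x\in E}\mu\bigl(r_\alpha(x,\cdot)>t\bigr)=O(e^{-\kappa t})$ as $t\to\infty$.
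\end{itemize}
\end{Thm}

\begin{proof}
The numbers $A_\Phi$ and $B_\Phi$ do not depend on $\kappa$, so we compute them for $\kappa=1$. Up to absolute constants, $\Phi(t)$ is comparable to $(t\wedge1)^2e^t$, and $\Phi'(t)$ is comparable to $(t\wedge1)e^t$. Hence $\int_t^\infty ds/\Phi(s)\le Ce^{-t}/(t\wedge1)$, and $A_\Phi<\infty$. The integral defining $B_\Phi$ is at most a constant times
\[
\int_0^T\frac{y\wedge1}{(yT)\wedge1}\,e^{y-\sqrt{yT}}\,dy .
\]
If $T\le1$, the integrand is at most $1/T$. If $T\ge1$, the fraction is at most $1$ and $\sqrt{yT}-y\ge\frac14\min\{y,T-y\}$, so the integral is at most $8$. Thus $B_\Phi<\infty$, and Theorem \ref{Thm_Young} applies. The last assertion follows from Lemma \ref{Lem_ext} and $\Phi(t)\le e^{\kappa t}\le2\Phi(t)+2$.
\end{proof}

For planar Brownian motion, $\cE(u)=\frac12\int|\nabla u|^2dx$ and $r_1(x,y)=\pi^{-1}\log(1/|x-y|)+O(1)$ near the diagonal. If $\mu$ is Lebesgue measure on a bounded open set, (ii) holds exactly for $\kappa\le2\pi$. In view of the factor $\frac12$ in $\cE$, this is Moser's exponent $4\pi$ \cite{Moser}.

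\end{document}
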